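\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Id}{Id}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ltimes}{\overset{\mathbf{L}}{\otimes}}
\newcommand{\Db}[2]{D(#1\text{-}#2)}
\newcommand{\eps}{\varepsilon}
\newcommand{\opp}{\mathrm{opp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Two out of four for spherical DG-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
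Anno and Logvinenko proved that any two of the four conditions defining a
spherical DG-functor imply all four. We give a short proof of this theorem in
its full generality. A single identity relates the two canonical maps between
the left and the right adjoint. With it, five of the six pairs of conditions
reduce in a few lines to the sixth, which is settled by an argument of
Kuznetsov. The proof needs no twisted complexes, no semiorthogonal
decompositions and no octahedral axiom.
\end{abstract}

\maketitle

\section{Introduction}

An object $E$ in the derived category of a smooth projective variety is
\emph{spherical} if its $\mathrm{Ext}$-algebra is the cohomology of a sphere
of the same dimension as the variety, and if tensoring with the canonical
bundle fixes it. Seidel and Thomas \cite{ST01} showed that the cone of the
evaluation map $E \otimes \RHom(E,-) \to \Id$ is then an autoequivalence.
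One can regard $E$ as a functor out of the derived category of a point and ask
for the same construction with any source category. This led Rouquier
\cite{Rou04} and Anno \cite{Ann07} to \emph{spherical functors}, whose
foundations were laid by Anno and Logvinenko \cite{AL17}.

Their setting is the following. Let $\A$ and $\B$ be small DG-categories, and
let $s\colon D(\A) \to D(\B)$ be the tensor product with a bimodule which is
perfect over $\A$ and over $\B$. It has a left adjoint $l$ and a right adjoint
$r$. Taking cones of bimodules produces functorial exact triangles
\[
sr \to \Id \to t, \qquad t' \to \Id \to sl, \qquad
f \to \Id \to rs, \qquad ls \to \Id \to f'.
\]
The functors $t$ and $f$ are the \emph{twist} and the \emph{cotwist} of $s$,
and $t'$ and $f'$ are their \emph{duals}.

\begin{theorem}[{\cite[Theorem 5.1]{AL17}}]
\label{thm-main}
Consider the following conditions:
\begin{enumerate}
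\item \label{c1} $t$ is an autoequivalence of $D(\B)$.
\item \label{c2} $f$ is an autoequivalence of $D(\A)$.
\item \label{c3} The composition $lt[-1] \to lsr \to r$ is an isomorphism.
\item \label{c4} The composition $r \to rsl \to fl[1]$ is an isomorphism.
\end{enumerate}
Any two of them imply all four. In that case $t'$ is quasi-inverse to $t$ and
$f'$ is quasi-inverse to $f$, that is, $s$ is spherical.
\end{theorem}

The proof in \cite{AL17} develops a theory of twisted cubes and computes the
units and counits of the adjunctions $t' \dashv t$ and $f' \dashv f$ on
explicit twisted complexes. The only other proof of all six cases that we know
of is due to Christ \cite[Theorem 2.15]{Chr20}. It is set in stable
$\infty$-categories and rests on the correspondence between spherical functors
and $4$-periodic semiorthogonal decompositions \cite{HLS16}, \cite{DKSS21}.

Individual cases have more direct treatments. Addington \cite{Add16} and
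Meachan \cite{Mea21} deduce \eqref{c1} from \eqref{c2} and \eqref{c4}, both
with the help of the left adjoint of the twist. Starting from \eqref{c1} and
\eqref{c2}, Abell\'an and G\"odicke \cite{AG26} construct the further adjoints
in any locally stable $(\infty,2)$-category. The work closest to ours is that
of Kuznetsov \cite[Proposition 2.9]{Kuz19}, who gives a very short argument for
the pair \eqref{c3}, \eqref{c4}.

In this paper we show that the other five pairs reduce to Kuznetsov's just as
quickly. Put $u = t[-1]$ and $v = f[1]$, and write $\beta\colon lu \to r$ and
$\alpha\colon r \to vl$ for the maps in \eqref{c3} and \eqref{c4}. Our main
observation is that, with no hypotheses on $s$, the composition
\begin{equation}
\label{eqn-intro}
ru \xrightarrow{\ \alpha u\ } vlu \xrightarrow{\ v\beta\ } vr
\end{equation}
is an isomorphism. Thus $\alpha u$ is invertible if and only if $v\beta$ is.
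As soon as one of $u$ and $v$ is an equivalence, both can be cancelled, and so
\eqref{c3} is equivalent to \eqref{c4}. If both are equivalences, then
\eqref{eqn-intro} shows that $\alpha$ is a split monomorphism, and a one-line
computation shows that it is an epimorphism.

The identity behind \eqref{eqn-intro} does the work of the lemmas in
\cite[\S5.1]{AL17} which factor $\alpha$ and $\beta$ through the units and
counits of $t' \dashv t$ and $f' \dashv f$. It does not mention the dual
twists, and we never need to know that they are adjoint to $t$ and $f$. To our
knowledge, this identity and the proofs of Propositions \ref{prop-one} and
\ref{prop-both} are new. The remaining ingredients are known. We credit them
where they appear and prove them in full, so that only the basic properties of
derived tensor products and Homs are assumed.

The paper is arranged as follows. Section \ref{sec-prelim} fixes the notation
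for bimodules and their duals. Section \ref{sec-spherical} contains the proof
of Theorem \ref{thm-main}, followed by its version for compact objects.

\section{Preliminaries}
\label{sec-prelim}

\emph{Notation:} All DG-categories are small and linear over a field $k$, and
modules are right modules. We write exact triangles as $X \to Y \to Z$,
omitting the third arrow. We call $Z$ the \emph{cone} of $X \to Y$ and $X$ the
\emph{cocone} of $Y \to Z$.

\subsection{DG bimodules}

A general reference is \cite{Kel94}. Let $\Db{\A}{\B}$ be the derived category
of $\A$-$\B$-bimodules. An object $X$ of it has fibres ${}_aX \in D(\B)$ for
$a \in \A$ and $X_b \in D(\A^{\opp})$ for $b \in \B$. It is
\emph{$\B$-perfect} if all ${}_aX$ are compact, and \emph{$\A$-perfect} if all
$X_b$ are compact.

For $X \in \Db{\A}{\B}$ and $Y \in \Db{\B}{\C}$ we put
\[
YX = X \Ltimes_\B Y \in \Db{\A}{\C}.
\]
This product is associative and has the diagonal bimodules $\A$, $\B$, $\C$ as
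units, up to coherent isomorphisms which we suppress. It is a bifunctor, exact
in each variable. In particular, any $\phi\colon X \to X'$ and
$\psi\colon Y \to Y'$ satisfy the interchange law
\begin{equation}
\label{eqn-interchange}
\psi X' \circ Y\phi = Y'\phi \circ \psi X.
\end{equation}

A bimodule $X$ defines an exact functor $(-) \Ltimes_\A X$ from $D(\A)$ to
$D(\B)$. We denote it by the matching lower case letter $x$, so that $YX$
defines $yx$. A morphism of bimodules $\phi$ induces a natural transformation,
whose component at a module $M$ we denote by $\phi_M$.

\begin{lemma}
\label{lem-detect}
A bimodule $X$ is zero if and only if $x$ is zero. A morphism of bimodules
$\phi$ is invertible if and only if every $\phi_M$ is. If $x$ is an
equivalence, then each of $XY = 0$ and $YX = 0$ implies $Y = 0$.
\end{lemma}

\begin{proof}
The functor $x$ takes the representable modules to the fibres ${}_aX$, which
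gives the first claim. Apply it to $\Cone(\phi)$ for the second claim and to
$Y$ for the third.
\end{proof}

\subsection{Duals and adjoints}

From now on $S \in \Db{\A}{\B}$ is $\A$- and $\B$-perfect. Its duals
\[
R = \RHom_\B(S,\B), \qquad L = \RHom_{\A^{\opp}}(S,\A)
\]
lie in $\Db{\B}{\A}$. The \emph{trace maps} $\eps\colon SR \to \B$ and
$\eps'\colon LS \to \A$ are the counits of the two Tensor-Hom adjunctions.

The adjoint of $\eps S\colon SRS \to S$ is a map $RS \to \RHom_\B(S,S)$.
On fibres it is the natural map
$N \Ltimes_\B \RHom_\B(M,\B) \to \RHom_\B(M,N)$, where $M$ and $N$ are fibres
of $S$. This is invertible when $M$ is representable, hence when $M$ is
compact. So $RS \simeq \RHom_\B(S,S)$, and the action of $\A$ on $S$ defines
the \emph{action map} $\eta\colon \A \to RS$. Exchanging left and right
modules gives the action map $\eta'\colon \B \to SL$. The following is
standard.

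\begin{lemma}
\label{lem-triangle}
The triangle identities hold:
\begin{align}
\eps S \circ S\eta &= \Id_S, & R\eps \circ \eta R &= \Id_R,
\label{eqn-zig-R}\\
S\eps' \circ \eta' S &= \Id_S, & \eps' L \circ L\eta' &= \Id_L.
\label{eqn-zig-L}
\end{align}
In particular, $l$ is left adjoint and $r$ is right adjoint to $s$.
\end{lemma}

\begin{proof}
The action $\A \to \RHom_\B(S,S)$ is adjoint to $\Id_S$, so the first identity
restates the definition of $\eta$. By the Tensor-Hom adjunction, a morphism
$e\colon R \to R$ is determined by $\eps \circ Se$. For
$e = R\eps \circ \eta R$ we have
\[
\eps \circ Se = \eps \circ SR\eps \circ S\eta R
= \eps \circ \eps SR \circ S\eta R = \eps
\]
by \eqref{eqn-interchange} and the first identity. Hence $e = \Id_R$.
Exchanging left and right modules gives \eqref{eqn-zig-L}.
\end{proof}

\section{Spherical DG-functors}
\label{sec-spherical}

\subsection{Spherical bimodules}

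\begin{defn}
The \emph{twist} $T$ and the \emph{dual cotwist} $F'$ of $S$ are the cones of
$\eps$ and $\eps'$. The \emph{cotwist} $F$ and the \emph{dual twist} $T'$ are
the cocones of $\eta$ and $\eta'$.
\end{defn}

To remove all shifts from the formulas we work with $U = T[-1]$, $U' = T'[1]$,
$V = F[1]$ and $V' = F'[-1]$. They fit into exact triangles
\begin{align}
& U \xrightarrow{\ \iota\ } SR \xrightarrow{\ \eps\ } \B, &
& \A \xrightarrow{\ \eta\ } RS \xrightarrow{\ \pi\ } V,
\label{eqn-UV}\\
& \B \xrightarrow{\ \eta'\ } SL \longrightarrow U', &
& V' \longrightarrow LS \xrightarrow{\ \eps'\ } \A.
\label{eqn-UV'}
\end{align}
Define
\begin{align*}
\alpha &= \pi L \circ R\eta' \colon R \to VL, &
\beta &= \eps' R \circ L\iota \colon LU \to R,\\
\sigma &= S\pi \circ \iota S \colon US \to SV, &
\rho &= \pi R \circ R\iota \colon RU \to VR.
\end{align*}
By Lemma \ref{lem-detect}, the conditions of Theorem \ref{thm-main} now read:
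\begin{center}
\begin{tabular}{ll}
\eqref{c1} $u$ is an equivalence, \qquad\qquad &
\eqref{c3} $\beta$ is an isomorphism,\\
\eqref{c2} $v$ is an equivalence, &
\eqref{c4} $\alpha$ is an isomorphism.
\end{tabular}
\end{center}

The next two lemmas hold for every $S$. The first is well known, see
\cite{Add16}, \cite[\S5.1]{AL17} and \cite{Mea21}.

\begin{lemma}
\label{lem-sigma-rho}
The maps $\sigma$ and $\rho$ are isomorphisms.
\end{lemma}

\begin{proof}
Let $X \xrightarrow{\phi} Y \xrightarrow{\psi} Z$ and
$Z \xrightarrow{\phi'} Y \xrightarrow{\psi'} X'$ be exact triangles with
$\psi \circ \phi' = \Id_Z$. Both split, so
$(\phi,\phi')\colon X \oplus Z \to Y$ is an isomorphism and $\psi'$ is a
cokernel of $\phi'$. Hence $\psi' \circ \phi$ is an isomorphism. By
\eqref{eqn-zig-R} this applies to the triangles $US \to SRS \to S$ and
$S \to SRS \to SV$, and also to $RU \to RSR \to R$ and $R \to RSR \to VR$.
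\end{proof}

\begin{lemma}
\label{lem-identities}
We have
\begin{align}
V\eps' \circ \alpha S &= \pi, \label{id-a}\\
S\beta \circ \eta' U &= \iota, \label{id-b}\\
S\alpha \circ \iota &= \sigma L \circ U\eta', \label{id-c}\\
\pi \circ \beta S &= \eps' V \circ L\sigma, \label{id-d}\\
V\beta \circ \alpha U &= \rho. \label{id-key}
\end{align}
\end{lemma}

\begin{proof}
Expand each left hand side and apply \eqref{eqn-interchange} once:
\begin{alignat*}{2}
V\eps' \circ \pi LS \circ R\eta' S
 &= \pi \circ RS\eps' \circ R\eta' S &&= \pi,\\
S\eps' R \circ SL\iota \circ \eta' U
 &= S\eps' R \circ \eta' SR \circ \iota &&= \iota,\\
S\pi L \circ SR\eta' \circ \iota
 &= S\pi L \circ \iota SL \circ U\eta' &&= \sigma L \circ U\eta',\\
\pi \circ \eps' RS \circ L\iota S
 &= \eps' V \circ LS\pi \circ L\iota S &&= \eps' V \circ L\sigma,\\
V\beta \circ \pi LU \circ R\eta' U
 &= \pi R \circ RS\beta \circ R\eta' U &&= \pi R \circ R\iota = \rho.
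\end{alignat*}
The first two lines end by using \eqref{eqn-zig-L}, and the last line by using
\eqref{id-b}.
\end{proof}

The following proposition and its proof are Kuznetsov's
\cite[Proposition 2.9]{Kuz19}, with bimodules in place of Fourier--Mukai
kernels. So, in substance, are the identities \eqref{id-a}--\eqref{id-d}.

\begin{prps}
\label{prop-kuznetsov}
If $\alpha$ is an isomorphism, then $UU' \simeq \B$ and $VV' \simeq \A$.
If $\beta$ is an isomorphism, then $U'U \simeq \B$ and $V'V \simeq \A$.
\end{prps}

\begin{proof}
Isomorphic arrows have isomorphic cones and cocones. The cone of $\iota$ is
$\B$, the cocone of $\pi$ is $\A$, and $\sigma$ is invertible.

If $\alpha$ is invertible, then \eqref{id-c} identifies $\iota$ with $U\eta'$,
whose cone is $UU'$. Likewise \eqref{id-a} identifies $\pi$ with $V\eps'$,
whose cocone is $VV'$.

If $\beta$ is invertible, then \eqref{id-b} identifies $\iota$ with $\eta' U$,
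whose cone is $U'U$. Likewise \eqref{id-d} identifies $\pi$ with $\eps' V$,
whose cocone is $V'V$.
\end{proof}

We now put \eqref{id-key} to use. The cancellation in the next proof is of the
same kind as the one by which \cite{Add16} and \cite{Mea21} show that the twist
or its dual has trivial kernel.

\begin{prps}
\label{prop-one}
If $u$ or $v$ is an equivalence, then $\alpha$ is an isomorphism if and only if
$\beta$ is.
\end{prps}

\begin{proof}
Let $P = \Cone(\alpha)$ and $Q = \Cone(\beta)$. Since $\rho$ is invertible,
\eqref{id-key} shows that $\alpha U$ is invertible if and only if $V\beta$ is.
In other words, $PU = 0$ if and only if $VQ = 0$. It therefore suffices to
prove
\[
PU = 0 \ \Rightarrow\ P = 0 \qquad \text{and} \qquad
VQ = 0 \ \Rightarrow\ Q = 0.
\]

Let $u$ be an equivalence. The first implication holds by Lemma
\ref{lem-detect}. If $VQ = 0$, then $USQ \simeq SVQ = 0$, and so $SQ = 0$. The
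exact triangle $Q \to RSQ \to VQ$ gives $Q = 0$.

Let $v$ be an equivalence. The second implication holds by Lemma
\ref{lem-detect}. If $PU = 0$, then $PSV \simeq PUS = 0$, and so $PS = 0$. The
exact triangle $PU \to PSR \to P$ gives $P = 0$.
\end{proof}

\begin{prps}
\label{prop-both}
If $u$ and $v$ are both equivalences, then $\alpha$ is an isomorphism.
\end{prps}

\begin{proof}
Let $M \in D(\B)$. By \eqref{id-key} the map $\alpha U$ is a split
monomorphism. Since $u$ is essentially surjective, so is
$\alpha_M\colon rM \to vlM$. It remains to show that $\alpha_M$ is an
epimorphism.

Suppose $h \circ \alpha_M = 0$. As $v$ is an equivalence, we may assume that
$h = v(g)$ for some $g\colon lM \to N$. By \eqref{id-c} and the naturality of
$\sigma$,
\[
0 = sv(g) \circ s(\alpha_M) \circ \iota_M
  = sv(g) \circ \sigma_{lM} \circ u(\eta'_M)
  = \sigma_N \circ u\bigl(s(g) \circ \eta'_M\bigr).
\]
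Since $\sigma_N$ is invertible and $u$ is faithful, $s(g) \circ \eta'_M = 0$.
This morphism corresponds to $g$ under the adjunction $l \dashv s$. Hence
$g = 0$ and $h = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We first show that every pair of conditions implies \eqref{c3} and \eqref{c4}.
For the four pairs made of one of \eqref{c1}, \eqref{c2} and one of
\eqref{c3}, \eqref{c4}, this is Proposition \ref{prop-one}. For the pair
\eqref{c1}, \eqref{c2}, Proposition \ref{prop-both} gives \eqref{c4}, and then
Proposition \ref{prop-one} gives \eqref{c3}.

So in all cases $\alpha$ and $\beta$ are isomorphisms. Proposition
\ref{prop-kuznetsov} now yields $TT' \simeq \B \simeq T'T$ and
$FF' \simeq \A \simeq F'F$. Thus $t$ and $f$ are autoequivalences with
quasi-inverses $t'$ and $f'$.
\end{proof}

\subsection{Spherical quasi-functors}

In \cite[Theorem 1.1]{AL17} the result is also stated for Morita
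quasi-functors. These act on the subcategories $D_c(\A)$ and $D_c(\B)$ of
compact objects, and the adjoints are required to be Morita quasi-functors as
well. The same proof covers this version.

\begin{theorem}
Suppose in addition that $L$ and $R$ are $\A$-perfect. Then Theorem
\ref{thm-main} holds with $D_c(\A)$ and $D_c(\B)$ in place of $D(\A)$ and
$D(\B)$.
\end{theorem}

\begin{proof}
The functors $s$, $l$ and $r$ preserve compact objects. Every bimodule in the
proof above is built from $S$, $L$, $R$ and the diagonal bimodules by products,
shifts and cones, so its functor preserves compact objects too. Representable
modules are compact, so Lemma \ref{lem-detect} holds for the restrictions of
these functors to compact objects. The rest of the proof is unchanged.
\end{proof}

\begin{thebibliography}{DKSS21}

\bibitem[AG26]{AG26}
Fernando Abell\'an and Jonte G\"odicke, \emph{Sphericalization and the
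universal spherical adjunction}, arXiv:2605.15037, (2026).

\bibitem[Add16]{Add16}
Nicolas Addington, \emph{New derived symmetries of some hyperk\"ahler
varieties}, Algebr. Geom. \textbf{3} (2016), 223--260, arXiv:1112.0487.

\bibitem[AL17]{AL17}
Rina Anno and Timothy Logvinenko, \emph{Spherical DG-functors}, J. Eur. Math.
Soc. \textbf{19} (2017), 2577--2656, arXiv:1309.5035.

\bibitem[Ann07]{Ann07}
Rina Anno, \emph{Spherical functors}, arXiv:0711.4409, (2007).

\bibitem[Chr20]{Chr20}
Merlin Christ, \emph{Spherical monadic adjunctions of stable infinity
categories}, arXiv:2010.05294, (2020).

\bibitem[DKSS21]{DKSS21}
Tobias Dyckerhoff, Mikhail Kapranov, Vadim Schechtman, and Yan Soibelman,
\emph{Spherical adjunctions of stable $\infty$-categories and the relative
S-construction}, arXiv:2106.02873, (2021).

\bibitem[HLS16]{HLS16}
Daniel Halpern-Leistner and Ian Shipman, \emph{Autoequivalences of derived
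categories via geometric invariant theory}, Adv. Math. \textbf{303} (2016),
1264--1299, arXiv:1303.5531.

\bibitem[Kel94]{Kel94}
Bernhard Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{27} (1994), no.~1, 63--102.

\bibitem[Kuz19]{Kuz19}
Alexander Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories},
J. Reine Angew. Math. \textbf{753} (2019), 239--267, arXiv:1509.07657.

\bibitem[Mea21]{Mea21}
Ciaran Meachan, \emph{A note on spherical functors}, Bull. London Math. Soc.
\textbf{53} (2021), 956--962, arXiv:1606.09377.

\bibitem[Rou04]{Rou04}
Rapha\"el Rouquier, \emph{Categorification of the braid groups},
arXiv:math/0409593, (2004).

\bibitem[ST01]{ST01}
Paul Seidel and Richard Thomas, \emph{Braid group actions on derived categories
of coherent sheaves}, Duke Math. J. \textbf{108} (2001), no.~1, 37--108,
arXiv:math/0001043.

\end{thebibliography}

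\end{document}
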